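\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{{\rm d}}
\newcommand{\PV}{{\rm p.v.}\!}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Spitzer's identity and Pollaczek integrals for the\\ fixed-cycle traffic-light queue with arbitrary arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fixed-cycle traffic-light (FCTL) queue, vehicles that meet an empty queue during green pass without delay, so the queue length is in general not a reflected random walk. Boon, Janssen, van Leeuwaarden and Timmerman nevertheless found a Pollaczek contour integral for its steady state, for arrivals with exponential moments. We prove that the queue satisfies an exact Spitzer identity, at all times and for arbitrary arrival distributions. It follows that the contour integral holds under stability alone, that it has a time-dependent version, and that the steady-state overflow is compound Poisson. We also give a necessary and sufficient condition for a general green-period mechanism to admit such an identity. For Poisson arrivals the condition fails as soon as the rate varies within the green period or there is more than one lane.
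\end{abstract}

\section{Introduction}
The fixed-cycle traffic-light (FCTL) queue describes one lane at an intersection whose signal does not react to traffic \cite{darroch,vL}. Time is slotted, and each cycle consists of a red period followed by a green period. Vehicles that arrive during red join the queue. The green slots obey the following rule.

\begin{definition}[FCTL assumption]
A green slot with $Y$ arrivals changes a queue of length $x\geq1$ into one of length $x+Y-1$, and leaves an empty queue empty.
\end{definition}

The numbers of arrivals in the green slots are i.i.d.\ copies of $Y$, with probability generating function (PGF) $Y(z)=\sum_k y_kz^k$ and mean $\mu\leq\infty$. In cycle $n$ there are $R_n$ arrivals during red, and there are $G_n$ green slots. The pairs $(R_n,G_n)$ are i.i.d.\ copies of an arbitrary pair $(R,G)$ of nonnegative integer random variables. These pairs, the green arrivals and the initial queue $X_0$ are independent. We study the \emph{overflow} $X_n$, the queue length at the end of cycle $n$. In the \emph{standard model}, $G=g$ is constant, $R$ is a sum of $r\geq1$ independent copies of $Y$, and the cycle length is $c=g+r$. A random variable and its PGF share a symbol, as in $X_n(w)=\E[w^{X_n}]$.

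Darroch \cite{darroch} expressed the steady-state PGF of the standard model in the roots of $z^g=Y(z)^c$. Oblakova et al.~\cite{obl19} replaced the roots by a contour integral in the formula for the mean, and Boon, Janssen, van Leeuwaarden and Timmerman \cite{BJLT} did so for the whole PGF. Their theorem is the starting point of this paper. It concerns the steady state and requires $Y(z)$ to be analytic beyond the unit circle. The heavy-traffic limit later derived from it \cite{BJLT2} inherits that requirement. The authors of \cite{BJLT} found their formula surprising, since Pollaczek integrals normally come from reflected random walks and they saw no such walk in this model.

We identify the walk, remove the analyticity requirement, and extend the formula to finite times and to unbounded random green periods. It is then natural to ask whether the green arrivals need to be identically distributed, which they are not in networks \cite{BvL}, and whether several lanes can be allowed \cite{TB}. For Spitzer's identity we answer both questions with an exact criterion.

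\vspace{.3cm}
\noindent{\bf Paper outline.} Section \ref{sec:main} states the results. Theorems \ref{thm:spitzer}--\ref{thm:walk} concern the model above, and Theorem \ref{thm:class} concerns general green periods. Section \ref{sec:alg} derives recursions, explicit series and a heavy-traffic limit under finite variance. The four theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:con} concludes.

\section{Main results}\label{sec:main}
Subsection \ref{sub:known} recalls the result of \cite{BJLT}. Subsection \ref{sub:fctl} contains its extension, and Subsection \ref{sub:gen} determines how far that extension can go.

\subsection{Known solution}\label{sub:known}
Write
\[
\psi(z)=\frac{Y(z)}{z},\qquad C(z)=\E\big[z^R\psi(z)^G\big],
\]
so that $C(z)=Y(z)^c/z^g$ in the standard model. We call the queue \emph{stable} if
\begin{equation}\label{stab}
\mu<1\qquad\text{and}\qquad \E R<(1-\mu)\,\E G<\infty .
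\end{equation}
In the standard model this reads $c\mu<g$. The steady-state overflow is denoted by $X$. Define the kernel
\begin{equation}\label{kernel}
\kappa(z,w)=\frac{zY'(z)-Y(z)}{z-Y(z)}\,\frac{w-Y(w)}{zY(w)-wY(z)}
=\frac{\psi'(z)}{\psi(z)-1}-\frac{\psi'(z)}{\psi(z)-\psi(w)} .
\end{equation}
Theorem 1 of \cite{BJLT} states that in the stable standard model, with $Y(z)$ analytic in a disk of radius greater than one,
\begin{equation}\label{old}
X(w)=\exp\left(\frac1{2\pi i}\oint_{|z|=\rho}\kappa(z,w)\ln\big(1-C(z)\big)\,\d z\right),\qquad |w|<\rho .
\end{equation}
Here $1<\rho<\min\{t_0,R_0\}$, where $t_0$ is the point at which $\psi$ stops decreasing on the positive axis and $R_0$ is the first root of $C(t)=1$ beyond $1$. All logarithms in this paper are principal values.

\subsection{FCTL queue with arbitrary arrivals}\label{sub:fctl}
Merge $n$ cycles into one long cycle by putting all red periods first: a queue of $R_1+\dots+R_n$ vehicles receives $G_1+\dots+G_n$ green slots. Let $Z_n$ be the overflow of this merged cycle. Let $W_n$ be its number of \emph{unused} green slots, that is, slots that start with an empty queue. The first theorem needs neither moments nor stability.

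\begin{theorem}[Spitzer identity for FCTL]\label{thm:spitzer}
Let $Y$ and $(R,G)$ be arbitrary.
\begin{itemize}
\item[(i)] If $X_0=0$, then
\begin{equation}\label{spitzer}
\sum_{n\geq0}u^nX_n(w)=\exp\left(\sum_{n\geq1}\frac{u^n}{n}Z_n(w)\right),\qquad |u|<1,\ |w|\leq1 .
\end{equation}
\item[(ii)] For general $X_0$ and $0\leq u<1$, the right-hand side of \eqref{spitzer} is to be multiplied by $X^*(w)$. Here $X^*$ is the queue left when $X_0$ vehicles receive an independent number $J$ of green slots, with $J(x)=\exp\big(\sum_{n\geq1}u^n(W_n(x)-1)/n\big)$.
\item[(iii)] If $X_0=0$, then $X_n$ converges in distribution if and only if $\Lambda:=\sum_{n\geq1}\P(Z_n>0)/n$ is finite. The limit $X$ is compound Poisson, and
\begin{equation}\label{steady}
X(w)=\exp\left(\sum_{n\geq1}\frac{Z_n(w)-1}{n}\right)
\end{equation}
for every complex $w$ with $\E|w|^X<\infty$.
\end{itemize}
\end{theorem}

The next theorem expresses the exponents through the model primitives. By $\PV\oint$ we mean the integral over the unit circle with the arc $|\arg z|<\delta$ removed, in the limit $\delta\downarrow0$.

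\begin{theorem}[Pollaczek integrals for FCTL]\label{thm:poll}\leavevmode
\begin{itemize}
\item[(i)] If $\mu<1$ and $X_0=0$, then for $|u|<1$ and $|w|<1$,
\begin{equation}\label{polltrans}
\sum_{n\geq0}u^nX_n(w)=\frac1{1-u}\exp\left(\frac1{2\pi i}\,\PV\oint\kappa(z,w)\ln\left(\frac{1-uC(z)}{1-u}\right)\d z\right).
\end{equation}
\item[(ii)] If the queue is stable, then $X_n$ converges in distribution to $X$ from every initial state. With $d=\E G-\E R/(1-\mu)$,
\begin{equation}\label{pollsteady}
X(w)=\exp\left(\frac1{2\pi i}\,\PV\oint\kappa(z,w)\ln\left(\frac{1-C(z)}{d\,(1-\psi(z))}\right)\d z\right),\qquad |w|<1 .
\end{equation}
\item[(iii)] Suppose in addition that $\rho>1$, that $Y(z)$ is analytic in a disk of radius greater than $\rho$, and that $C(\rho)<1$. Let $\rho_*\in(1,\rho]$ be the smallest positive solution of $\psi(t)=\psi(\rho)$. Then the identity in \eqref{old} holds for $|w|<\rho_*$. This radius is the largest possible, because for $w=\rho_*$ the integrand has a non-integrable singularity on the contour.
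\end{itemize}
\end{theorem}

\begin{remark}
For $\rho<t_0$ we have $\rho_*=\rho$, so part (iii) contains the theorem of \cite{BJLT}. If $Y$, $R$ and $G$ have finite second moments, the logarithm in \eqref{pollsteady} is $O(|z-1|)$ near $z=1$ and the integral converges absolutely.
\end{remark}

The reflected random walk behind these formulas is the time needed to clear the queue. Let $\tau$ be the number of green slots needed to clear a queue of one vehicle, and let $T(s)=\E[s^\tau;\tau<\infty]$. Conditioning on the first slot gives $T(s)=sY(T(s))$. For $\mu<1$ we have $\E\tau=1/(1-\mu)$.

\begin{theorem}[Random walk representation]\label{thm:walk}
Let $\mu<1$. The queue can be constructed together with random variables $V_n$ and $B_n$ such that
\begin{equation}\label{lindley}
V_n=\max\{V_{n-1}+B_n-G_n,0\},\qquad n\geq1 .
\end{equation}
The pairs $(B_n,G_n)$ are i.i.d.\ and independent of $V_0$, with $\E[s^{B_n}x^{G_n}]=\E[T(s)^Rx^G]$. Given $X_n$, the variable $V_n$ is a sum of $X_n$ independent copies of $\tau$. In particular,
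\begin{equation}\label{link}
V_n(s)=X_n(T(s)),\qquad \P(V_n=0)=\P(X_n=0),\qquad \E X_n=(1-\mu)\,\E V_n .
\end{equation}
\end{theorem}

\vspace{.3cm}
\noindent{\bf Sketch of the proof.} A martingale argument gives $C(z)^n=Z_n(z)+W_n(\psi(z))-1$. Hence $\ln(1-uC)$ is the sum of a power series in $z$ and a power series in $\psi(z)$. The substitution $z=T(s)$ turns these into series in $s$ and in $1/s$, so the splitting is unique up to a constant, and a Wiener--Hopf argument yields \eqref{spitzer}. Integration against $\kappa$ recovers the first series and annihilates the second, which yields the contour integrals. The roots of $z^g=Y(z)^c$ inside the unit disk are never used.

\vspace{.3cm}
\noindent{\bf Historical notes.} When $Y\leq1$, the overflow is itself a reflected random walk and \eqref{spitzer} is the identity of Spitzer \cite{spitzer}. For the bulk-service queue, \eqref{polltrans} corresponds to the integral in \cite{JvL}. Measuring a queue in busy periods, as Theorem \ref{thm:walk} does, is an old device. The closest precedent we know is due to Sengupta \cite{sengupta}, who related the workload of a continuous-time queue with service interruptions to the waiting time in a $GI/G/1$ queue; see also Hooke \cite{hooke}. We have not seen it used to obtain \eqref{spitzer} or \eqref{steady}, which are stated in terms of the queue length itself. De Smit \cite{desmit} studied the time-dependent behavior of a fixed-cycle queue. We could not consult that paper, and claim no priority for time-dependent transforms as such. The algebraic view of Spitzer's identity used for Theorem \ref{thm:class} comes from Baxter \cite{baxter} and Kingman \cite{kingman}.

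\subsection{Generalized FCTL queues}\label{sub:gen}
Four variants of the model, introduced in \cite{obl19}, are treated in \cite[Theorem 2]{BJLT}. Random green and red times and dependent red arrivals are special choices of $(R,G)$. Hesitating drivers are modeled by adding a Bernoulli variable to $Y$. In the fourth variant, turning traffic, a green slot maps $x$ to $\max\{x+Y-1,0\}$, and so maps a PGF $\phi$ to $\psi\phi+\phi(0)y_0(1-1/z)$. For $\mu<1$ this map fixes the PGF $f(z)=(1-\mu)(z-1)/(z-Y(z))$. It sends $f\phi$ to $f\cdot(\psi\phi+\phi(0)(1-\psi))$, and the second factor is the image of $\phi$ under an FCTL slot. A turning queue that starts with PGF $fX_0$ therefore has PGF $fX_n$ after $n$ cycles. This is a time-dependent form of the decomposition in \cite{obl19}.

We now allow the green period to act in a much more general way.

\begin{definition}[Green rule]\label{def:rule}
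A \emph{green rule of capacity} $g\geq1$ is a sequence of PGFs $K_0,K_1,\dots$, where $K_x$ describes the queue after a green period that starts with $x$ vehicles. We require that $K_0=1$, that $K_x(0)>0$ for $x\leq g$, and that $K_x(z)=z^x\Psi(z)$ for $x\geq g$, where $\Psi(z)=z^{-g}K_g(z)$. The \emph{boundary terms} of the rule are
\[
e_x(z)=z^x\Psi(z)-K_x(z),\qquad 0\leq x<g .
\]
The rule is \emph{light-tailed} if $K_0,\dots,K_g$ are analytic in a disk of radius greater than one and $\Psi'(1)<0$.
\end{definition}

This includes slot-dependent arrivals, arrivals that are correlated within a green period, and multiple lanes. As before, each cycle starts with an independent red input $R$, and we take $X_0=0$. We put $C(z)=R(z)\Psi(z)$, and let $Z_n$ be the queue left when $n$ red inputs are followed by $n$ green periods.

\begin{theorem}[Green rules with a Pollaczek formula]\label{thm:class}
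For a green rule the following statements are equivalent.
\begin{itemize}
\item[(a)] The identity \eqref{spitzer} holds for every $R$.
\item[(b)] There is a linear map $\cL$ from the span of $\{z^k\Psi^n:k\geq0,n\geq1\}$ to the power series in $w$ such that, for every bounded $R$ and as formal power series in $u$,
\[
\sum_{n\geq0}u^nX_n=\exp\left(\sum_{n\geq1}\frac{u^n}{n}\cL(C^n)\right).
\]
\item[(c)] Every $e_x$ is a polynomial without constant term in $\theta:=e_{g-1}$.
\end{itemize}
For a light-tailed rule they are also equivalent to:
\begin{itemize}
\item[(d)] The identity \eqref{steady} holds for $0\leq w\leq1$, for every bounded $R$ for which $X_n$ converges in distribution.
\end{itemize}
\end{theorem}

A formula like \eqref{polltrans}, with any kernel that does not depend on the red input, is of the form (b). So when (c) fails, no change of kernel or contour can repair \eqref{polltrans}. The closest earlier result is that of Oblakova et al.~\cite{obl21}. They evaluate a large class of steady-state PGFs by contour integrals, and characterize when the mean is an additive function of the roots. Theorem \ref{thm:class} concerns Spitzer's identity instead, and the equivalence of (a)--(c) needs no analyticity or stability. We apply it to two models.

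(i) \emph{Slot-dependent arrivals} \cite{BvL}. Let the $g$ green slots have independent arrivals with PGFs $Y_1,\dots,Y_g$, where $Y_k(0)>0$. Put $\Psi_j(z)=\prod_{k>g-j}(Y_k(z)/z)$. The proof of Lemma \ref{lem:split} below gives $e_x=\E[\Psi_U-1]$, where $U$ is the number of unused slots when $x$ vehicles are present initially. Since $U\leq g-x$, with equality with positive probability, this system is triangular. All these functions vanish at $z=1$, so (c) holds if and only if
\begin{equation}\label{crit}
\text{each of }\Psi_2,\dots,\Psi_g\text{ is a polynomial in }\Psi_1 .
\end{equation}
This is the case if $Y_k(z)=(1-\alpha_k)z+\alpha_kY(z)$ with $\alpha_k\in(0,1]$, and in particular for Bernoulli arrivals with varying rates.

For Poisson arrivals with rates $\lambda_k$, condition \eqref{crit} holds only if all rates are equal. Indeed, the poles at $0$ show that the polynomial for $\Psi_j$ has degree $j$. If $\lambda_g>0$, then $\Psi_j/\Psi_1^j$ must have a finite nonzero limit as $z\to+\infty$, so $\sum_{k>g-j}(\lambda_k-\lambda_g)=0$ for all $j$. If $\lambda_g=0$, then $\Psi_g$ must stay bounded as $z\to+\infty$, so all rates vanish.

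(ii) \emph{Multiple lanes} (cf.\ \cite{TB}). Let each of $k$ green slots map $x\geq m$ to $x+Y-m$ and $x<m$ to $0$, so that $g=mk$. Take $m\geq2$ and $Y$ Poisson with positive mean. Starting from $g-1$ vehicles, a slot begins with fewer than $m$ vehicles only if it is the last slot and nobody has arrived. Hence $\theta=y_0^{k-1}(\psi-1)$. Under (c), $\Psi=1+e_0=Y^k/z^{mk}$ would be a polynomial of degree $mk$ in $\psi$. But $\psi\to\infty$ and $\Psi/\psi^{mk}=Y^{k-mk}\to0$ as $z\to+\infty$, so (c) fails.

\section{Algorithmic methods}\label{sec:alg}
We return to the model of Subsection \ref{sub:fctl}, with $X_0=0$.

\subsection{From PGF to performance measures}
Differentiating \eqref{spitzer} with respect to $u$, and with respect to $w$ at $w=1$, gives
\[
nX_n(w)=\sum_{m=1}^nZ_m(w)X_{n-m}(w),\qquad \E X_n=\sum_{m=1}^n\frac{\E Z_m}{m}.
\]
In steady state, put $\nu_k=\sum_{n\geq1}\P(Z_n=k)/n$ for $k\geq1$. Then $X(w)=\exp(\sum_k\nu_k(w^k-1))$, and the usual recursion for compound Poisson laws applies:
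\[
\P(X=0)=\exp(-\Lambda),\qquad k\,\P(X=k)=\sum_{j=1}^kj\nu_j\,\P(X=k-j).
\]
This recursion has only nonnegative terms and replaces the repeated symbolic differentiation used in \cite{BJLT}. Stopping the sum in \eqref{steady} at $n=N$ removes an independent compound Poisson summand from $X$. The result is a stochastic lower bound whose total variation error is at most $\sum_{n>N}\P(Z_n>0)/n$.

In the stable standard model all these quantities are explicit. Let $p_m(j)$ be the probability of $j$ arrivals in $m$ slots. By the hitting time theorem \cite{HK}, a queue of $m$ vehicles is cleared in exactly $m+j$ slots with probability $mp_{m+j}(j)/(m+j)$. The time to clear $Y$ vehicles is distributed as $\tau-1$. So the arrivals of $nr$ red slots are cleared in exactly $j$ slots with probability
\[
\pi_{n,j}=\frac{nr}{nr+j}\,p_{nr+j}(j).
\]
Comparing coefficients in \eqref{splitC} below, and applying Theorem \ref{thm:walk} to the merged cycle, we get
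\begin{gather*}
\P(Z_n=k)=p_{nc}(ng+k)-\sum_{j=0}^{ng-1}\pi_{n,j}\,p_{ng-j}(ng-j+k),\qquad k\geq1,\\
\Lambda=\sum_{n\geq1}\frac1n\sum_{j>ng}\pi_{n,j},\qquad
\E X=(1-\mu)\sum_{n\geq1}\frac1n\sum_{j>ng}(j-ng)\,\pi_{n,j}.
\end{gather*}

\subsection{Heavy traffic}
Let $M_\beta$ be the all-time maximum of a random walk that starts at $0$ and has $N(-\beta,1)$ steps. The limits below were obtained in \cite[Theorem 1]{BJLT2} for arrivals with exponential moments, together with error bounds and higher moments. For the limits themselves a finite variance is enough.

\begin{corollary}\label{cor:ht}
In the standard model, fix $Y$ with $\mu<1$ and variance $\sigma^2\in(0,\infty)$. If $c\to\infty$ and $(g-c\mu)/(\sigma\sqrt c)\to\beta>0$, then
\[
\frac{X}{\sigma\sqrt c}\stackrel{d}{\to}M_\beta,\qquad \P(X=0)\to\P(M_\beta=0),\qquad \frac{\E X}{\sigma\sqrt c}\to\E M_\beta .
\]
\end{corollary}

\begin{proof}
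The variable $B_1$ is a sum of $r$ independent copies of $\tau-1$, each with mean $\mu/(1-\mu)$ and variance $\sigma^2/(1-\mu)^3$, and $r/c\to1-\mu$. So $\eta=(1-\mu)(B_1-g)/(\sigma\sqrt c)$ tends to $N(-\beta,1)$ in distribution and in its first two moments. Let $S_n$ be a random walk with step $\eta$, and let $M$ be its maximum, taken independent of $\eta$. By \eqref{lindley}, $M$ has the law of $(1-\mu)V/(\sigma\sqrt c)$, where $V$ is the limit of $V_n$. We use the classical identities \cite[Chapters VIII and X]{asmussen}
\[
\E\exp(-sM)=\exp\left(\sum_{n\geq1}\frac{\E\exp(-sS_n^+)-1}{n}\right),\qquad
2|\E\eta|\,\E M=\E\eta^2-\E\big[\min\{M+\eta,0\}^2\big].
\]
The first holds for $0\leq s\leq\infty$, where $s=\infty$ gives $\P(M=0)$. By Chebyshev's inequality its terms are $O(n^{-2})$, uniformly for large $c$. Hence $M\stackrel{d}{\to}M_\beta$ and $\P(M=0)\to\P(M_\beta=0)$. The second identity gives $\E M\to\E M_\beta$, because $\min\{M+\eta,0\}^2\leq\eta^2$ and $\eta^2$ is uniformly integrable.

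Now \eqref{link} gives the last two claims. For the first, $V$ is a sum of $X$ independent copies of $\tau\geq1$. So $X/\sqrt c$ is tight, and $((1-\mu)V-X)/\sqrt c\to0$ in probability by the law of large numbers.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Auxiliary results}
\begin{lemma}\label{lem:split}
Let a queue of $x$ vehicles receive $m$ green slots. Let $X'$ be the final queue and $U$ the number of unused slots. If $z\neq0$ and $Y(|z|)<\infty$, then
\[
z^x\psi(z)^m=\E\big[z^{X'}\psi(z)^U\big]=X'(z)+U(\psi(z))-1 .
\]
\end{lemma}

\begin{proof}
Follow the product $z^{\text{queue}}\psi(z)^{\text{unused slots}}$ from slot to slot. It is multiplied by $z^{Y-1}$ in a slot that starts with a nonempty queue, and by $\psi(z)$ in any other slot. In both cases its conditional mean is multiplied by $\psi(z)$, which gives the first equality. The second holds because at least one of $X'$ and $U$ is zero.
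\end{proof}

On the set $\cD=\{z:0<|z|\leq1,\ |\psi(z)|\leq1\}$, which contains the unit circle, all terms are bounded and we may average over random $x$ and $m$. Let $U_n$ be the number of unused slots in cycle $n$. For $z\in\cD$ we obtain
\begin{align}
C(z)^n&=Z_n(z)+W_n(\psi(z))-1,\label{splitC}\\
C(z)X_{n-1}(z)&=X_n(z)+U_n(\psi(z))-1.\label{splitX}
\end{align}

\begin{lemma}\label{lem:unique}
Let $y_0>0$, and let $\alpha$ and $\beta$ be power series with absolutely summable coefficients. If $\alpha(z)=\beta(\psi(z))$ on $\cD$, then $\alpha$ and $\beta$ are constant.
\end{lemma}

\begin{proof}
For $|s|=1$, the equation $T=sY(T)$ and $y_0>0$ show that $T(s)\neq0$ and $\psi(T(s))=1/s$. Hence $T(s)\in\cD$ and $\alpha(T(s))=\beta(1/s)$. The left side has only nonnegative Fourier modes and the right side only nonpositive ones, so both are constant. Since $T'(0)=y_0\neq0$, the function $\alpha$ is constant.
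\end{proof}

To locate the poles of $\kappa$ when $\mu<1$, we use the estimate behind the injectivity lemma of \cite{BJLT}. Put
\[
H(z,w)=\frac{zY(w)-wY(z)}{z-w}=y_0-\sum_{k\geq2}y_k\sum_{j=1}^{k-1}z^jw^{k-j}.
\]
The series shows that
\begin{equation}\label{Hbound}
|H(z,w)|\geq H(\rho,t)\quad\text{for }|z|\leq\rho,\ |w|\leq t,\qquad\text{and}\qquad H(1,1)=1-\mu .
\end{equation}
We have
\begin{equation}\label{kfactor}
\kappa(z,w)=\frac{(zY'(z)-Y(z))(w-Y(w))}{(z-1)(z-w)H(z,1)H(z,w)}
=\frac{\partial}{\partial z}\ln\frac{(z-1)H(z,1)}{(z-w)H(z,w)} .
\end{equation}
So wherever the two factors $H$ do not vanish, the only poles of $\kappa$ are $z=1$ and $z=w$, with residues $1$ and $-1$.

\begin{lemma}\label{lem:proj}
Let $\mu<1$. Let $\alpha$ and $\beta$ be analytic in the open unit disk and continuous on its closure, with $\alpha(1)=\beta(1)=0$. Then
\[
\frac1{2\pi i}\,\PV\oint\kappa(z,w)\big(\alpha(z)+\beta(\psi(z))\big)\,\d z=-\alpha(w),\qquad|w|<1 .
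\]
The same holds for $\beta(x)=\ln(1-h(x))-\ln(1-x)-\ln h'(1)$, if $h$ is a PGF with $0<h'(1)<\infty$ and $\ln|1-h(\psi(z))|$ is integrable over the unit circle.
\end{lemma}

\begin{proof}
By \eqref{Hbound} and \eqref{kfactor}, $(z-1)(z-w)\kappa(z,w)$ is analytic in $|z|<1$ and continuous on $|z|\leq1$. Close the truncated circle by a small arc centered at $1$ inside the disk. The residue theorem gives $-\alpha(w)$ for the $\alpha$ term. The small arc contributes at most a constant times the maximum of $|\alpha|$ on it, which tends to zero.

For the $\beta$ term, first take $w\neq0$ so small that $|\psi(w)|\geq2$. By \eqref{kernel}, the substitution $x=\psi(z)$ turns the truncated integral into
\begin{equation}\label{pathint}
\int\beta(x)\left(\frac1{x-1}-\frac1{x-\psi(w)}\right)\d x .
\end{equation}
The path is continuously differentiable and lies in the closed unit disk. It avoids $1$, because $\psi(z)-1=(1-z)H(z,1)/z$. Its end points are complex conjugates that tend to $1$ as $\delta\downarrow0$. The integrand is analytic in the open disk and continuous on the closed disk with $1$ removed. By Cauchy's theorem, applied to the paths scaled by a factor increasing to $1$, the integral depends only on the end points. We may therefore integrate along the arc centered at $1$ that joins them inside the disk. As before, that integral tends to zero.

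For the logarithmic $\beta$, replace $1-h$ by $1-th$ with $t<1$. The integrals \eqref{pathint} over the two paths are then equal. Since $\frac12|1-h|\leq|1-th|\leq2$, and $h\neq1$ on the small arc, dominated convergence shows that they remain equal at $t=1$. Also $\beta(x)\to0$ as $x\to1$ in the closed disk, so the limit is again zero.

Finally, the function
\[
\kappa(z,w)-\kappa(z,0)=\frac{w\,(zY'(z)-Y(z))}{z(z-w)H(z,w)}
\]
is analytic in $|w|<1$ and bounded on $|z|=1$, locally uniformly in $w$. So the principal value of the $\beta$ term exists for all $|w|<1$ and is analytic in $w$. Hence it vanishes identically.
\end{proof}

\subsection{Spitzer's identity and the random walk}
\begin{proof}[Proof of Theorem \ref{thm:spitzer}]
Assume first that $y_0>0$. Fix $u\in[0,1)$ and put $F(z)=\sum_{n\geq0}u^nX_n(z)$ and
\[
a(z)=\sum_{n\geq1}\frac{u^n}{n}Z_n(z),\qquad b(x)=\sum_{n\geq1}\frac{u^n}{n}(W_n(x)-1),\qquad q(x)=\sum_{n\geq1}u^n(U_n(x)-1).
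\]
These power series have absolutely summable coefficients, and $\exp(b(x))=J(x)$. By \eqref{splitC} and \eqref{splitX}, on $\cD$,
\begin{equation}\label{WH}
-\ln(1-uC)=a(z)+b(\psi),\qquad (1-uC)F(z)=X_0(z)-q(\psi).
\end{equation}
Therefore $F\exp(-a)=X_0(z)J(\psi)-q(\psi)J(\psi)$. Lemma \ref{lem:split} with $x=X_0$ and $m=J$ gives $X_0(z)J(\psi)=X^*(z)+U^*(\psi)-1$ for some PGF $U^*$. Thus
\[
F(z)\exp(-a(z))-X^*(z)=U^*(\psi)-1-q(\psi)J(\psi),\qquad z\in\cD .
\]
Both sides are constant by Lemma \ref{lem:unique}, and the right side vanishes at $z=1$. This proves (ii). If $X_0=0$ then $X^*=0$, and (i) follows by analyticity in $u$.

If $y_0=0$, replace each green arrival count by $0$ with probability $\varepsilon$, and let $\varepsilon\downarrow0$. Each of $X_n$, $Z_n$ and $W_n$ depends on an almost surely finite number of slots, so their laws converge in total variation. The same then holds for $J$ and $X^*$, and the identities pass to the limit.

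For (iii), every slot acts on the queue length by a nondecreasing map. So $X_n$ is stochastically increasing when $X_0=0$. For $0\leq w<1$, the limit of $X_n(w)$ thus exists and equals the limit of $(1-u)F(w)$ as $u\uparrow1$. By (i) and monotone convergence, this is the right-hand side of \eqref{steady}. We have
\[
(1-w)\P(Z_n>0)\leq1-Z_n(w)\leq\P(Z_n>0).
\]
If $\Lambda=\infty$, the limit is zero and $X_n\to\infty$ in probability. If $\Lambda<\infty$, the limit is the compound Poisson PGF $\exp(\sum_k\nu_k(w^k-1))$, with $\nu_k=\sum_n\P(Z_n=k)/n$. For such a law and $t>1$, $\E t^X$ is finite exactly when $\sum_k\nu_kt^k$ is. This gives the stated range of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Arrivals in unused slots have no effect. We may therefore draw the arrivals in the successive used green slots from a single i.i.d.\ sequence $Y_1,Y_2,\dots$. Let $S(t)=\sum_{j\leq t}(1-Y_j)$ and $\tau_x=\min\{t\geq0:S(t)=x\}$. The walk $S$ has positive drift and upward steps of size at most one. So each $\tau_x$ is finite, and the differences $\tau_{x+1}-\tau_x$ are independent copies of $\tau$.

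Let $N_n=X_0+R_1+\dots+R_n$, and let $t_n$ be the number of green slots used in the first $n$ cycles. During the $n$th green period, the queue after $t$ used slots in total equals $N_n-S(t)$. By induction, $t_{n-1}\leq\tau_{N_{n-1}}\leq\tau_{N_n}$ and
\[
t_n=\min\{t_{n-1}+G_n,\tau_{N_n}\}.
\]
Hence $V_n=\tau_{N_n}-t_n$ and $B_n=\tau_{N_n}-\tau_{N_{n-1}}$ satisfy \eqref{lindley}.

Now condition on $X_0$ and on all pairs $(R_n,G_n)$. Then $V_0,B_1,B_2,\dots$ are independent sums of $X_0,R_1,R_2,\dots$ copies of $\tau$, which gives the claim about $(B_n,G_n)$. Moreover, $t_n$ is a stopping time, and $V_n$ is the time that $S$ needs after $t_n$ to rise by $X_n=N_n-S(t_n)$. The strong Markov property gives the conditional law of $V_n$, and \eqref{link} follows.
\end{proof}

\subsection{Contour integrals}
\begin{proof}[Proof of Theorem \ref{thm:poll}]
(i) The first identity in \eqref{WH} holds for complex $|u|<1$, and $a(1)=-\ln(1-u)$. So the logarithm in \eqref{polltrans} equals $a(1)-a(z)-b(\psi(z))$. By Lemma \ref{lem:proj}, the exponent in \eqref{polltrans} is $a(w)-a(1)$. Now apply \eqref{spitzer}.

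(ii) The steps in \eqref{lindley} have mean $-d<0$. So $V_n$ converges in distribution to a finite limit that does not depend on $V_0$. Since $T$ maps $[0,1]$ continuously and increasingly onto itself, \eqref{link} shows that the same holds for $X_n$. By Theorem \ref{thm:spitzer}(iii), $X=\exp(L)$, where $L(z)=\sum_k\nu_k(z^k-1)$ is continuous on the closed disk and $|L|\leq2\Lambda$. Applying \eqref{splitX} to the stationary queue gives
\begin{equation}\label{balance}
X(z)(1-C(z))=1-h(\psi(z)),\qquad|z|=1,
\end{equation}
where $h$ is the PGF of the number of unused slots in a cycle. We have $h'(1)\leq\E G<\infty$. Dividing by $1-\psi(z)$ and letting $z\to1$ shows that $h'(1)=d$.

The function $1-C$ may vanish at points of the circle other than $1$. Suppose $|\zeta|=1$ and $C(\zeta)=1$. Then $\zeta^R\psi(\zeta)^G=1$ almost surely, so $|\psi(\zeta)|=1$. Since $y_0>0$, this forces $\zeta^Y=1$, and then $\zeta^{R-G}=1$, almost surely. Two things follow.

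First, $C(\zeta z)=C(z)$. As $C'(1)<0$, the zeros of $1-C$ on the circle are therefore simple and finite in number. Thus $\ln|1-C|$ is integrable, and by \eqref{balance} so is $\ln|1-h(\psi)|$. Second, $Z_n$ is either zero or equal to $\sum_{j\leq n}(R_j-G_j)$ plus a sum of green arrivals. So $\zeta^{Z_n}=1$, and $X(\zeta)=1$ by \eqref{steady}.

At all other points of the circle, $1-C$ and $1-h(\psi)$ have positive real part. There \eqref{balance} shows that $X(z)\notin(-\infty,0]$ and that $\ln X=\ln(1-h(\psi))-\ln(1-C)$. Hence $X$ avoids $(-\infty,0]$ on the whole circle, and $\ln X=L$ by continuity. For $z\neq1$ the real part of $1-\psi$ is positive too. Outside a finite set we therefore have
\[
\ln\left(\frac{1-C(z)}{d\,(1-\psi(z))}\right)=-L(z)+\beta(\psi(z)),
\]
with $\beta$ the logarithmic function in Lemma \ref{lem:proj}. By that lemma, the exponent in \eqref{pollsteady} is $L(w)$.

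(iii) Since $1>C(\rho)\geq\E[\psi(\rho)^G]$, we have $\psi(\rho)<1$. As $\psi\geq1$ on $(0,1]$, it follows that $\rho_*>1$. Averaging Lemma \ref{lem:split} at $z=\rho$ gives
\[
C(\rho)^n=(Z_n(\rho)-1)+W_n(\psi(\rho)),
\]
and both terms on the right are nonnegative. So $L(z)$ converges absolutely for $|z|\leq\rho$, and $\gamma(x)=\sum_nW_n(x)/n$ converges absolutely for $|x|\leq\psi(\rho)$. By domination, \eqref{splitC} holds on $|z|=\rho$, where $|\psi(z)|\leq\psi(\rho)$. On this circle we thus have
\[
\ln(1-C(z))=-L(z)-\gamma(\psi(z)).
\]
For $0<t<\rho_*$,
\[
H(\rho,t)=\frac{\rho t\,(\psi(t)-\psi(\rho))}{\rho-t}>0 .
\]
By \eqref{Hbound} and \eqref{kfactor}, for $|w|<\rho_*$ the only poles of $\kappa$ in $|z|\leq\rho$ are $1$ and $w$. The term $-L$ therefore contributes $L(w)-L(1)=L(w)$ to the exponent in \eqref{old}. For small $w\neq0$, the term $\gamma(\psi)$ gives an integral of the form \eqref{pathint} over a closed path in $|x|\leq\psi(\rho)$. That disk contains neither $1$ nor $\psi(w)$, so the integral is zero. By analyticity it is zero for all $|w|<\rho_*$.

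For $w=\rho_*$, the last fraction in \eqref{kernel} is the logarithmic derivative of $\psi(z)-\psi(\rho)$. It has a pole at $z=\rho$, while $\ln(1-C(\rho))\neq0$.
\end{proof}

\subsection{Completion of the proofs: green rules}
\begin{proof}[Proof of Theorem \ref{thm:class}]
We work with formal Laurent series in $z$ that have a pole of finite order. Put $e_x=0$ for $x\geq g$. A green period acts on power series $f=\sum_xf_xz^x$ by
\begin{equation}\label{Gop}
\cG f=\sum_xf_xK_x=\Psi f-\sum_{x<g}f_xe_x .
\end{equation}
Let $\cN$ be the linear span of the series $\Psi^me_x$ with $m\geq0$ and $0\leq x<g$. The series $\Psi^me_x$ has a pole of exact order $mg+g-x$, so every positive order occurs exactly once. Hence the Laurent series are the direct sum of $\C[[z]]$ and $\cN$. Let $P$ be the projection onto $\C[[z]]$ along $\cN$. Since $\Psi\cN\subset\cN$, \eqref{Gop} gives $\cG^mf=P(\Psi^mf)$. Consequently
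\[
X_n=P(CX_{n-1}),\qquad Z_n=P(C^n).
\]
Note also that $e_0=\Psi-1$, so that $e_0\cN\subset\cN$.

Because $\theta$ has a simple pole, $\theta\C[\theta]$ is another complement of $\C[[z]]$. If one of $\cN$ and $\theta\C[\theta]$ contains the other, they are therefore equal. We claim that (c) is equivalent to
\begin{equation}\label{quad}
P(e_ie_j)=0\qquad\text{for all }i,j,
\end{equation}
and that either condition makes $\cN$ closed under multiplication. Under (c) we have $\Psi=1+e_0\in\C[\theta]$. So $\cN\subset\theta\C[\theta]$, the two spaces are equal, and \eqref{quad} holds. Conversely, \eqref{quad} and $\Psi\cN\subset\cN$ show that $\cN$ is closed under multiplication. Then $\theta\C[\theta]\subset\cN$, the two spaces are equal, and (c) holds.

\emph{(c) implies (a).} This is Baxter's argument \cite{baxter}. Let $\ell=\sum_{n\geq1}u^nC^n/n$ and $\Phi=\exp(P\ell)$, as formal series in $u$. Then $(1-uC)\Phi=\exp(P\ell-\ell)$. Since $\cN$ is closed under multiplication, this equals $1$ plus a series with coefficients in $\cN$. Applying $P$ gives $\Phi=1+uP(C\Phi)$. So the coefficients of $\Phi$ satisfy the recursion for $X_n$, which proves \eqref{spitzer}.

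\emph{(a) implies (b).} Take $\cL=P$.

\emph{(b) implies (c).} The coefficients of $u$ and $u^2$ give $\cL(C^2)=2X_2-X_1^2=2P(C\cdot PC)-(PC)^2$. Hence
\[
P\big((C-PC)^2\big)=(P-\cL)(C^2).
\]
If $R(z)=\sum_xr_xz^x$, then $C-PC=\sum_xr_xe_x$. Both sides are quadratic forms in $(r_x)$. They agree on all finitely supported probability vectors, so they have the same coefficients:
\[
P(e_ie_j)=(P-\cL)(z^{i+j}\Psi^2),\qquad i,j\geq0 .
\]
The right side depends only on $i+j$. Thus $P(e_ie_j)=P(e_0e_{i+j})=0$, which is \eqref{quad}.

\emph{(a) implies (d).} Multiply \eqref{spitzer} by $1-u$ and let $u\uparrow1$, using monotone convergence on the right.

\emph{(d) implies (c).} Choose $\rho>1$ in the disk of analyticity with $\Psi(\rho)<1$. Let $E$ be the Banach algebra of power series with norm $\sum_k|f_k|\rho^k$, and let $E_0=\{f\in E:f(1)=0\}$. The operator $\cG$ is bounded on $E$ and preserves $E_0$. The Markov chain of repeated green periods has the absorbing state $0$, which can be reached from every state, and $K_x(\rho)=\Psi(\rho)\rho^x$ outside a finite set of states $x$. By the geometric drift criterion \cite[Theorem 16.0.1]{MT}, it follows that $\|\cG^nf-f(1)\|\leq M\lambda^n\|f\|$ for all $f\in E$, with constants $M<\infty$ and $\lambda<1$. So $\cJ=\sum_{n\geq1}\cG^n$ is a bounded operator on $E_0$, and $(I-\cG)\cJ=\cG$.

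Let $1+v$ be a polynomial PGF, and take $R(z)=1+tv(z)$ with $t>0$ small. The operator $f\mapsto\cG((1+tv)f)$ still has spectral radius less than one on $E_0$. Hence $X_n$ converges in $E$ to $1+\xi$, where $\xi\in E_0$ solves $\xi=t\cJ(v+v\xi)$. With $k=\cJ v$ we get, in $E$,
\begin{align*}
X&=1+tk+t^2\cJ(vk)+O(t^3),\\
\sum_{n\geq1}\frac{Z_n-1}{n}&=\sum_{n\geq1}\frac{\cG^n((1+tv)^n-1)}{n}=tk+\frac{t^2}{2}\cJ^2(v^2)+O(t^3).
\end{align*}
The last step uses $\sum_{n\geq1}(n-1)\cG^n=\cJ^2$. Comparing the coefficients of $t^2$ in \eqref{steady} yields
\begin{equation}\label{second}
k^2+\cJ^2(v^2)-2\cJ(vk)=0 .
\end{equation}
The left side is a continuous quadratic form in $v$. It vanishes on the cone generated by the polynomials $z^j-1$, hence on their span, and by density on all of $E_0$.

Given $f\in E_0$, take $v=f-\cG f$. Then $k=\cG f$ and $v+k=f$. Applying $(I-\cG)^2$ to \eqref{second} and collecting powers of $\cG$ gives
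\[
0=k^2-2\cG(fk)+\cG^2(f^2)=P\big((\Psi f-k)^2\big)=P\Big(\Big(\sum_{x<g}f_xe_x\Big)^2\Big).
\]
The coefficients $f_0,\dots,f_{g-1}$ are arbitrary, so \eqref{quad} holds.
\end{proof}

\section{Conclusions}\label{sec:con}
The Pollaczek integral of \cite{BJLT} is the light-tailed, steady-state case of a Spitzer identity that holds for every FCTL queue with i.i.d.\ green arrivals. The identity reduces the overflow at all times to the overflows of single merged cycles, and it gives a contour integral for the steady state under stability alone. Theorem \ref{thm:class} determines exactly which green rules share this identity.

Two questions are not settled here. In steady state, Theorem \ref{thm:class} characterizes only the identity \eqref{steady}. It does not exclude steady-state integrals with other kernels, for which we refer to \cite{obl21}. Also, Corollary \ref{cor:ht} gives no rate of convergence, and we do not know which moments are needed for the error bounds of \cite{BJLT2}.

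\begin{thebibliography}{99}
\bibitem{asmussen} S.~Asmussen. \emph{Applied Probability and Queues}, 2nd edition. Springer, 2003.
\bibitem{baxter} G.~Baxter. An analytic problem whose solution follows from a simple algebraic identity. \emph{Pacific J. Math.} 10:731--742, 1960.
\bibitem{BJLT} M.A.A.~Boon, A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and R.W.~Timmerman. Pollaczek contour integrals for the fixed-cycle traffic-light queue. \emph{Queueing Systems} 91:89--111, 2019. arXiv:1701.02872.
\bibitem{BJLT2} M.A.A.~Boon, A.J.E.M.~Janssen, J.S.H.~van Leeuwaarden and R.W.~Timmerman. Optimal capacity allocation for heavy-traffic fixed-cycle traffic-light queues and intersections. arXiv:2104.04303, 2021.
\bibitem{BvL} M.A.A.~Boon and J.S.H.~van Leeuwaarden. Networks of fixed-cycle intersections. arXiv:1611.02947, 2016.
\bibitem{darroch} J.N.~Darroch. On the traffic-light queue. \emph{Ann. Math. Statist.} 35:380--388, 1964.
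\bibitem{HK} R.~van der Hofstad and M.~Keane. An elementary proof of the hitting time theorem. \emph{Amer. Math. Monthly} 115:753--756, 2008.
\bibitem{hooke} J.A.~Hooke. A priority queue with low-priority arrivals general. \emph{Oper. Res.} 20:373--380, 1972.
\bibitem{JvL} A.J.E.M.~Janssen and J.S.H.~van Leeuwaarden. Spitzer's identity for discrete random walks. arXiv:1710.09670, 2017.
\bibitem{kingman} J.F.C.~Kingman. On the algebra of queues. \emph{J. Appl. Probab.} 3:285--326, 1966.
\bibitem{vL} J.S.H.~van Leeuwaarden. Delay analysis for the fixed-cycle traffic-light queue. \emph{Transportation Sci.} 40:189--199, 2006.
\bibitem{MT} S.P.~Meyn and R.L.~Tweedie. \emph{Markov Chains and Stochastic Stability}, 2nd edition. Cambridge University Press, 2009.
\bibitem{obl19} A.~Oblakova, A.~Al Hanbali, R.J.~Boucherie, J.C.W.~van Ommeren and W.H.M.~Zijm. An exact root-free method for the expected queue length for a class of discrete-time queueing systems. \emph{Queueing Systems} 92, 2019.
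\bibitem{obl21} A.~Oblakova, A.~Al Hanbali, R.J.~Boucherie, J.C.W.~van Ommeren and W.H.M.~Zijm. Roots, symmetry, and contour integrals in queuing-type systems. \emph{SIAM J. Appl. Math.} 81, 2021.
\bibitem{sengupta} B.~Sengupta. A queue with service interruptions in an alternating random environment. \emph{Oper. Res.} 38:308--318, 1990.
\bibitem{desmit} J.H.A.~de Smit. The transient behaviour of the queue at a fixed cycle traffic light. \emph{Transportation Res.} 5:1--14, 1971.
\bibitem{spitzer} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82:323--339, 1956.
\bibitem{TB} R.W.~Timmerman and M.A.A.~Boon. The fixed-cycle traffic-light queue with multiple lanes and temporary blockages. arXiv:2112.11292, 2021.
\end{thebibliography}

\end{document}
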